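\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Tex}{T_{\mathrm{explo}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
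\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Densities for $\Phi^4_3$: a short proof]{A short proof of the existence of densities for the dynamic $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gassiat and Labb\'e proved that the solution of the $\Phi^4_3$ equation, driven by a possibly degenerate Gaussian noise and tested against $n$ linearly independent functions, has a density. We give a short proof of this theorem. The solution is analytic in smooth shifts of the noise, and $n$ short pulses suffice to make one Taylor coefficient of its Jacobian determinant non-zero. This treats non-degenerate and degenerate noises at once, under a weaker condition that only involves the set of excited Fourier modes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

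\section{Introduction}

The dynamic $\Phi^4_3$ model is the equation
\begin{equation}\label{Eq:Phi4}
\partial_t u=\Delta u-u^3+\xi,\qquad u(0,\cdot)=u_0,
\end{equation}
on $\T^3=(\R/\Z)^3$, where $\xi$ is a Gaussian noise. For space-time white noise, renormalised local solutions were constructed by Hairer \cite{Hairer} and by Catellier and Chouk \cite{CC}, and explosion was ruled out by Mourrat and Weber \cite{MW}.

We work in the setting of Gassiat and Labb\'e \cite{GL}, where $\xi$ is the convolution of white noise with a compactly supported kernel $R$. Their three hypotheses are recalled in Section \ref{Sec:Noise}. Assumption \ref{A:R} bounds the singularity of $R$, so that $u$ can be constructed up to an explosion time $\Tex$. Assumption \ref{A:Dense} says that the noise is non-degenerate, and Assumption \ref{A:Rough} that it is rough.

Fix $T>0$ and $u_0\in\cC^{\eta_0}(\T^3)$ with $\eta_0>-2/3$. Let $\varphi_1,\dots,\varphi_n$ be linearly independent elements of the parabolic Besov space $\cB^{1/2+\kappa}_{1,\infty}$, $\kappa>0$, with supports in $(0,T)\times\T^3$, and set
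$$X=\big(\langle u,\varphi_1\rangle,\dots,\langle u,\varphi_n\rangle\big).$$

\begin{theorem}[Gassiat and Labb\'e]\label{Th:Main}
Suppose that Assumption \ref{A:R} holds, together with Assumption \ref{A:Dense} or Assumption \ref{A:Rough}, and that $\Tex>T$ almost surely. Then the law of $X$ is absolutely continuous with respect to Lebesgue measure on $\R^n$.
\end{theorem}

We obtain it from a more general statement. Let $\Lambda=(2\pi\Z)^3$ and let
$$\cK=\big\{k\in\Lambda:\ \hat R(\omega,k)\ne0\text{ for some }\omega\in\R\big\}$$
be the set of spatial modes excited by the noise. By Lemma \ref{Lem:Modes} below, each of Assumptions \ref{A:Dense} and \ref{A:Rough} implies
\begin{equation}\label{Eq:K}
\cK+\cK+\cK=\Lambda.
\end{equation}

\begin{theorem}\label{Th:General}
Under Assumption \ref{A:R} and \eqref{Eq:K}, one has $\P(X\in A,\ \Tex>T)=0$ for every Borel set $A\subset\R^n$ of Lebesgue measure zero.
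\end{theorem}

The proof in \cite{GL} verifies the Bouleau--Hirsch criterion, as Cannizzaro, Friz and Gassiat \cite{CFG} had done for the generalised parabolic Anderson model. It develops a calculus of weighted Besov modelled distributions, solves a backward equation in an enlarged regularity structure and, under Assumption \ref{A:Rough}, uses small-scale lower bounds in the second Wiener chaos. None of these is needed here. Sch\"onbauer \cite{Sch} extended the Malliavin approach to a large class of equations, for smooth test functions and a dense Cameron--Martin space. For white noise and a fixed time, see Hairer and Mattingly \cite{HM} and Romito \cite{Romito}. We know of no earlier proof of the degenerate case other than that of \cite{GL}.

Two ideas are borrowed from the control theory of non-singular equations. Deducing absolute continuity from analyticity and controllability is the method of Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS}. Isolating the leading term of a polynomial nonlinearity with large, short controls goes back to Jurdjevic and Kupka \cite{JK}, and was developed for PDEs by Agrachev and Sarychev \cite{AS}, Glatt-Holtz, Herzog and Mattingly \cite{GHM} and Nersesyan \cite{Ners}; our pulses have the scaling used in \cite{Ners}. What we add is the reduction to \eqref{Eq:K}, and a way to run these arguments around a solution of the singular equation with one linear estimate and finitely many Taylor coefficients.

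\subsection*{Outline of the proof}
Let $J_{s,t}$ be the flow of the equation linearised at $u$. The estimates that construct $u$ also show that $J_{s,t}$ behaves like the heat semigroup. This is our only use of regularity structures beyond the definition of $u$. If the noise is shifted by a smooth function $h$, the increment $y$ of the solution satisfies
$$y(t)=\int_0^tJ_{s,t}\big(h-3uy^2-y^3\big)(s)\,ds.$$
All the products here are classical, and $y$ is analytic in $h$. It is then enough to find $h_1,\dots,h_n$ such that the Jacobian determinant of $\lambda\mapsto X(\xi+\sum\lambda_ih_i)$ has a non-zero Taylor coefficient. Its value at $\lambda=0$ plays no role.

We take for $h_i$ the time derivative of a pulse of height $\delta^{-1/3}$, duration $2\delta$ and profile $a_i$, where $a_i$ has frequencies in $\cK$. As $\delta\to0$, the pulse and its square disappear, while its cube acts as an instantaneous force proportional to $a_i^3$. By \eqref{Eq:K} such cubes span all trigonometric polynomials, so the pulses can be chosen to make the coefficient of $\lambda_1^2\cdots\lambda_n^2$ non-zero.

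\subsection*{Organisation of the paper}
Section \ref{Sec:Noise} deals with the noise. Section \ref{Sec:RS} recalls the definition of $u$ and states the estimate on $J$, whose proof is deferred to Section \ref{Sec:Tech}. Analyticity is established in Section \ref{Sec:Analytic}, and the two theorems in Section \ref{Sec:Densities}.

\subsection*{Notations}
Points and frequencies in $\R^4$ are measured by $|z|=\max(|z_0|^{1/2},|z_1|,|z_2|,|z_3|)$, and multi-indices by $|l|=2l_0+l_1+l_2+l_3$. We set $\hat R(q)=\int R(z)e^{-iq\cdot z}dz$. We write $\cC^\sigma$ for the H\"older--Besov spaces on $\T^3$ and $\|\cdot\|_\sigma$ for their norms, with the convention that $\cC^0$ is the space of continuous functions with the supremum norm. We abbreviate $L^p((0,T),\cC^\sigma)$ to $L^p\cC^\sigma$, and let $P_t=e^{t\Delta}$. We use the classical bounds (see \cite[Ch.~2]{BCD})
\begin{align}
\|P_ta\|_\sigma&\lesssim t^{\frac{\theta-\sigma}2}\|a\|_\theta &&(\theta\le0\le\sigma,\ 0<t\le T),\label{Eq:Heat}\\
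\|ab\|_\theta&\lesssim\|a\|_\theta\|b\|_\sigma &&(\theta<0<\theta+\sigma).\label{Eq:Product}
\end{align}
Finally, $\varphi=(\varphi_1,\dots,\varphi_n)$ and $\ell(y)=\langle y,\varphi\rangle\in\R^n$. Since $\varphi$ is integrable, $\ell$ is continuous for the supremum norm. Implicit constants may depend on the realisation of the noise.

\section{The noise and its Fourier modes}\label{Sec:Noise}

Let $\P$ be the law of $\xi$ on the space $\Omega$ of distributions on $\R\times\T^3$. Its Cameron--Martin space is $\cH=R*L^2(\R\times\T^3)$, which contains the space of smooth functions $\cH_0=R*C_c^\infty(\R\times\T^3)$. The hypotheses of \cite{GL} are the following.

\begin{assumption}\label{A:R}
There are $\beta\ge0$, $C>0$ and smooth even functions $R_m$, supported in $\{|z|\le C2^{-m}\}$, such that $R=\sum_{m\ge0}R_m$ as distributions and $\|\partial^lR_m\|_{L^\infty}\le C_l\,2^{m(5+|l|-\beta)}$ for every $l$. If $\beta=0$, then $\int R_m=0$ for $m\ge1$.
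\end{assumption}

\begin{assumption}\label{A:Dense}
The restrictions of the elements of $\cH$ are dense in $L^2([0,T]\times\T^3)$.
\end{assumption}

\begin{assumption}\label{A:Rough}
The exponent $\beta$ is smaller than $1/2$ and there is $C\ge1$ such that
$$\limsup_{m\to\infty}\,2^{3m\beta}\sup\big|\hat R(q)\hat R(q')\hat R(q+q')\big|>0,$$
where the supremum is over $q,q'\in\R^4$ with $|q|,|q'|,|q+q'|\in[C^{-1}2^m,C2^m]$.
\end{assumption}

Assumption \ref{A:R} is in force throughout. As $R$ is real and compactly supported, $\cK=-\cK$ and $\hat R$ is an entire function.

\begin{lemma}\label{Lem:Modes}
Each of Assumptions \ref{A:Dense} and \ref{A:Rough} implies \eqref{Eq:K}.
\end{lemma}

\begin{proof}
If $k\in\Lambda\setminus\cK$, the $k$-th spatial Fourier coefficient of every element of $\cH$ vanishes. Hence Assumption \ref{A:Dense} gives $\cK=\Lambda$.

Under Assumption \ref{A:Rough}, keeping the largest of the three factors, we find $q_j=(\omega_j,k_j)\in\R^4$ with $|q_j|\to\infty$ and $|\hat R(q_j)|\gtrsim|q_j|^{-\beta}$. The functions $2^{m(\beta-5)}R_m(2^{-2m}t,2^{-m}x)$ form a bounded subset of $C_c^\infty$, so their Fourier transforms are bounded in the Schwartz space. Therefore
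$$|\nabla_k\hat R(q)|\lesssim\sum_{m\ge0}2^{-m(1+\beta)}(1+2^{-m}|q|)^{-2}\lesssim|q|^{-1-\beta},$$
and $\hat R(\omega_j,\cdot)$ has no zero within distance $c|q_j|$ of $k_j$, for some $c>0$. So $\cK$ contains all the lattice points of arbitrarily large balls. Fix $k_0\in\cK$. Given $k\in\Lambda$, we can choose $k'$ such that $k'$ and $k'+k-k_0$ are both in $\cK$, and then $k=k_0+(-k')+(k'+k-k_0)$.
\end{proof}

Let $E$ be the space of real trigonometric polynomials on $\T^3$ with frequencies in $\cK$.

\begin{lemma}\label{Lem:Approx}
There is a countable set $\cH_*\subset\cH_0$ whose closure in $L^1\cC^0$ contains $f(t)a(x)$ for all $f\in L^1(0,T)$ and $a\in E$.
\end{lemma}

\begin{proof}
Let $k\in\cK$ and $e_\omega(t,x)=e^{i(\omega t+k\cdot x)}$. If $\psi\in C_c^\infty(\R)$ equals $1$ on a large enough time interval, then $R*(\psi e_\omega)=\hat R(\omega,k)e_\omega$ on $[0,T]\times\T^3$. The zeros of $\hat R(\cdot,k)$ are isolated, so $e_\omega$ lies in the closure of $\cH_0+i\cH_0$ for every $\omega\in\R$. Exponentials span a dense subspace of $L^1(0,T)$, so the same holds for $f(t)e^{ik\cdot x}$. It remains to take real and imaginary parts and to use the separability of $L^1\cC^0$.
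\end{proof}

\section{The solution and its tangent flow}\label{Sec:RS}

We fix exponents
\begin{equation}\label{Eq:Exponents}
-\tfrac23<\eta<\eta_0\wedge\big(-\tfrac12\big),\qquad -\eta<\alpha<\tfrac23,\qquad \nu=1+\eta>\tfrac13,\qquad\gamma=\tfrac54.
\end{equation}
After decreasing $\kappa$, we may assume that $\kappa<1/20$, that $\eta<-1/2-\kappa$ and that $\varphi_i\in\cB^{1/2+2\kappa}_{1,\infty}$.

\subsection{Definition of the solution}\label{Sec:Def}
Let $\rho_\eps$ be a compactly supported space-time mollifier. For every $\xi\in\Omega$, the equation
\begin{equation}\label{Eq:Reg}
(\partial_t-\Delta)u_\eps=-u_\eps^3+C^\eps u_\eps+\rho_\eps*\xi,\qquad u_\eps(0,\cdot)=u_0,
\end{equation}
has a unique mild solution $u_\eps=u_\eps(\xi)$ on $(0,T]$ with $\|u_\eps(t)\|_0=O(t^{\eta/2})$, and it is smooth for $t>0$. Here $C^\eps=3C_1^\eps-9C_2^\eps$ is the usual deterministic renormalisation constant.

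We take as given the construction of $u$, which the statement of Theorem \ref{Th:Main} presupposes. It is contained in \cite[Sections 9.4 and 10.5]{Hairer} and \cite{CH}, and is recalled for the present noises in \cite{GL}. We use the standard $\Phi^4_3$ regularity structure, in which the noise symbol $\Xi$ has homogeneity $-5/2-\kappa$.\footnote{This covers all $\beta$, since Assumption \ref{A:R} with $\beta>0$ implies Assumption \ref{A:R} with $\beta=0$. Indeed, replace $R_m$ by $R_m+c_{m+1}\varrho_{m+1}-c_m\varrho_m$, where $\varrho_m$ is an even mollifier at scale $2^{-m}$, $c_0=0$ and $c_m=\sum_{j\ge m}\int R_j$ for $m\ge1$.}
Along a deterministic sequence $\eps\to0$, to which we restrict from now on, the renormalised models $\hat\Pi^\eps$ converge almost surely to a model $\Pi$. Let $\Omega_T$ be the event that they converge and that $\Tex>T$. On $\Omega_T$, the abstract solutions $U_\eps$ converge to $U$ in the space $\cD^{\gamma,\eta}(0,T)$ of modelled distributions, whose definition is recalled in Section \ref{Sec:Tech}. Their reconstructions $u_\eps=\cR U_\eps$ converge to $u=\cR U$ in $C([0,T],\cC^\eta)$. They also converge, locally in $(0,T)\times\T^3$, in the parabolic H\"older space of index $-1/2-\kappa$, so that $\ell(u_\eps)\to\ell(u)$.

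As in \cite{GL}, we work with a version defined on all of $\Omega$: we set $X(\xi)=\lim_\eps\ell(u_\eps(\xi))$ if the limit exists, and $X(\xi)=0$ otherwise.

\subsection{The tangent flow}
For $0<s<t\le T$, let $J^\eps_{s,t}a$ be the value at time $t$ of the solution of the classical equation
\begin{equation}\label{Eq:Tangent}
(\partial_t-\Delta)v=-(3u_\eps^2-C^\eps)v,\qquad v(s,\cdot)=a.
\end{equation}

\begin{proposition}\label{Prop:J}
Let $\xi\in\Omega_T$. There are linear operators $J_{s,t}$ and numbers $c_\eps\to0$ such that, for $\theta\in\{\eta,0\}$, $\sigma\in\{0,\alpha\}$ and uniformly over $0<s<t\le T$,
\begin{align}
\|(J_{s,t}-P_{t-s})a\|_\sigma&\lesssim(t-s)^{\nu+\frac{\theta-\sigma}2}\|a\|_\theta,\label{Eq:JP}\\
\|(J_{s,t}-J^\eps_{s,t})a\|_\sigma&\le c_\eps\,(t-s)^{\frac{\theta-\sigma}2}\|a\|_\theta.\label{Eq:JJ}
\end{align}
\end{proposition}

From \eqref{Eq:JP} and \eqref{Eq:Heat} we get
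\begin{equation}\label{Eq:J}
\|J_{s,t}a\|_\sigma\lesssim(t-s)^{\frac{\theta-\sigma}2}\|a\|_\theta,
\end{equation}
and $J_{s,t}a\to a$ in $\cC^0$ as $t\downarrow s$, for every $a\in\cC^0$. By \eqref{Eq:JJ}, $J$ inherits from $J^\eps$ the identity $J_{r,t}J_{s,r}=J_{s,t}$, as well as continuity on $\{0<s<t\le T\}$ for the norm of operators from $\cC^\eta$ to $\cC^\alpha$.

\section{Analyticity}\label{Sec:Analytic}

\subsection{A criterion for absolute continuity}
The next lemma is a local form of the argument in \cite[Section 2]{AKSS}. For $\bh=(h_1,\dots,h_n)$ and $\lambda\in\R^n$, we write $\lambda\cdot\bh=\sum\lambda_ih_i$.

\begin{lemma}\label{Lem:Criterion}
Suppose that for every $\xi\in\Omega_T$ there is $\bh\in\cH_*^n$ such that, on some ball centred at $0$, the map $\lambda\mapsto X(\xi+\lambda\cdot\bh)$ is analytic and its Jacobian determinant is not identically zero. Then $\P(\{X\in A\}\cap\Omega_T)=0$ for every Borel null set $A\subset\R^n$.
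\end{lemma}

\begin{proof}
For $\bh\in\cH_*^n$, let $S_\bh$ be the measurable set of all $\xi\in\Omega$ such that
$$X(\xi)\in A\qquad\text{and}\qquad\int_{|\lambda|<1/m}\one_A\big(X(\xi+\lambda\cdot\bh)\big)\,d\lambda=0\quad\text{for some }m\ge1.$$
A map as in the statement is a local diffeomorphism outside a null set, so the preimage of $A$ under it is null. Thus the countably many sets $S_\bh$ cover $\{X\in A\}\cap\Omega_T$.

Fix $\bh$. For any $\xi\in\Omega$, the set $\{\lambda:\xi+\lambda\cdot\bh\in S_\bh\}$ is null in a neighbourhood of each of its points, so it is null. By Fubini's theorem, $\P(\xi+\lambda\cdot\bh\in S_\bh)=0$ for some $\lambda$. The Cameron--Martin theorem gives $\P(S_\bh)=0$.
\end{proof}

\subsection{The shifted equation}
The rest of the argument is deterministic, and $\xi\in\Omega_T$ is fixed. Set
$$\cY=L^3\cC^\alpha,\qquad\cZ=\cY\cap C([0,T],\cC^0),$$
and
$$Gf(t)=\int_0^tJ_{s,t}f(s)\,ds,\qquad B(y,y')=3G(uyy').$$
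Define $G_\eps$ and $B_\eps$ in the same way from $J^\eps$ and $u_\eps$.

\begin{lemma}\label{Lem:GB}
There is $p\in(2,3)$ such that
$$\|Gf\|_\cZ\lesssim\|f\|_{L^1\cC^0},\qquad\|B(y,y')\|_\cZ\lesssim\|y\|_{L^p\cC^\alpha}\|y'\|_{L^p\cC^\alpha}.$$
Moreover, $G_\eps\to G$ and $B_\eps\to B$ in the corresponding operator norms.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Eq:J} with $\theta=0$, since $t^{-\alpha/2}\in L^3(0,T)$. By \eqref{Eq:Product} and \eqref{Eq:J} with $\theta=\eta$,
$$\|B(y,y')(t)\|_\sigma\lesssim\int_0^t(t-s)^{\frac{\eta-\sigma}2}\|y(s)\|_\alpha\|y'(s)\|_\alpha\,ds,\qquad\sigma\in\{0,\alpha\}.$$
Young's inequality gives the second bound provided that $t^{\eta/2}\in L^{p_1}(0,T)$ and $t^{(\eta-\alpha)/2}\in L^{p_2}(0,T)$, where $1/p_1=1-2/p$ and $1/p_2=4/3-2/p$. For $p=3$ these conditions read $\eta>-2/3$ and $\alpha-\eta<4/3$. They hold by \eqref{Eq:Exponents}, and remain true for $p$ slightly smaller than $3$.

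The same computation, with \eqref{Eq:JJ} and the convergence of $u_\eps$ in $C([0,T],\cC^\eta)$, proves the last assertion. In particular $Gf$ and $B(y,y')$ are continuous, as uniform limits of continuous functions.
\end{proof}

\begin{proposition}\label{Prop:Shift}
There is an analytic map $N$ from a neighbourhood of $0$ in $\cY$ into $\cZ$, satisfying
\begin{equation}\label{Eq:Taylor}
N(v)=-B(v,v)+2B\big(v,B(v,v)\big)-G(v^3)+O(\|v\|_\cY^4),
\end{equation}
such that for all $h\in\cH_0$ with $\|h\|_{L^1\cC^0}$ small enough,
\begin{equation}\label{Eq:Shift}
X(\xi+h)=X(\xi)+\ell\big(Gh+N(Gh)\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the equation
\begin{equation}\label{Eq:FP}
f+B(v+f,v+f)+G\big((v+f)^3\big)=0
\end{equation}
for $f\in\cZ$. Regard as parameters the function $v\in\cY$, the bounded linear map $G:L^1\cC^0\to\cZ$ and the bounded bilinear map $B:\cY\times\cY\to\cZ$. The triple product is continuous from $\cY^3$ to $L^1\cC^0$, so the left-hand side is a continuous polynomial in $(f,v,G,B)$. At $f=v=0$ it vanishes, and its derivative in $f$ is the identity. The analytic implicit function theorem yields a solution $f$ which is jointly analytic in the parameters, on a neighbourhood of $(0,G,B)$. We call it $N(v)$ when the operators are $G$ and $B$ themselves. Identifying the terms of degree at most three in \eqref{Eq:FP} gives \eqref{Eq:Taylor}.

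Let $h\in\cH_0$ be small and $h_\eps=\rho_\eps*h$. By Lemma \ref{Lem:GB}, the solution $f_\eps$ with parameters $(G_\eps h_\eps,G_\eps,B_\eps)$ is defined for small $\eps$, and $y_\eps=G_\eps h_\eps+f_\eps$ converges in $\cZ$ to $Gh+N(Gh)$. We have $y_\eps=G_\eps(h_\eps-3u_\eps y_\eps^2-y_\eps^3)$. By Duhamel's formula, $y_\eps$ is therefore a bounded mild solution of
$$(\partial_t-\Delta)y_\eps=-(u_\eps+y_\eps)^3+u_\eps^3+C^\eps y_\eps+h_\eps,\qquad y_\eps(0,\cdot)=0.$$
Uniqueness for \eqref{Eq:Reg} shows that $u_\eps(\xi+h)=u_\eps(\xi)+y_\eps$. Apply $\ell$ and let $\eps\to0$.
\end{proof}

\section{Existence of densities}\label{Sec:Densities}

In this section we assume \eqref{Eq:K}.

\subsection{Choice of the pulses}
For $s\in(0,T)$ and $b\in\cC^0$, set
$$w(s,b)=\int_s^T\big\langle J_{s,t}b,\varphi(t)\big\rangle\,dt\in\R^n.$$
This is linear and bounded in $b$, and continuous in $s$ by dominated convergence. By Fubini's theorem,
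\begin{equation}\label{Eq:Dual}
\ell(Gf)=\int_0^Tw\big(s,f(s)\big)\,ds,\qquad f\in L^1\cC^0.
\end{equation}
Call $s\in(0,T)$ \emph{regular} if it is a Lebesgue point of $t\mapsto\varphi(t)\in L^1(\T^3,\R^n)$. Almost every time is regular.

\begin{lemma}\label{Lem:Span}
There are distinct regular times $s_1,\dots,s_n$ and functions $a_1,\dots,a_n\in E$ such that the vectors $w_i=w(s_i,a_i^3)$ form a basis of $\R^n$.
\end{lemma}

\begin{proof}
Let $c\in\R^n$ be orthogonal to $w(s,a^3)$ for all $s\in(0,T)$ and $a\in E$. By polarisation, the span of these cubes contains every product of three elements of $E$. By \eqref{Eq:K} it contains every real trigonometric polynomial. Hence $c\cdot w(s,b)=0$ for all $s$ and all $b\in\cC^0$, and the flow property gives
$$0=c\cdot\big(w(s,b)-w(s+\delta,J_{s,s+\delta}b)\big)=\int_s^{s+\delta}\big\langle J_{s,t}b,\,c\cdot\varphi(t)\big\rangle\,dt.$$
Dividing by $\delta$ and letting $\delta\downarrow0$, we find $\langle b,c\cdot\varphi(s)\rangle=0$ at every regular time. So $c\cdot\varphi=0$, and $c=0$ by linear independence. The vectors $w(s,a^3)$ thus contain a basis. By continuity in $s$, its times can be moved so as to be distinct and regular.
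\end{proof}

Let $\chi(t)=\max(1-|t-1|,0)$, so that $\int\chi^3=1/2$. For small $\delta>0$, the pulses
$$g_i^\delta(t,x)=\delta^{-1/3}\chi\Big(\frac{t-s_i}\delta\Big)a_i(x),\qquad i=1,\dots,n,$$
have disjoint supports in $(0,T)\times\T^3$. We set $h_i^\delta=\partial_tg_i^\delta$.

\begin{lemma}\label{Lem:Pulse}
One has $\|Gh_i^\delta-g_i^\delta\|_\cZ\lesssim\delta^{\nu-1/3}$, which tends to $0$ with $\delta$.
\end{lemma}

\begin{proof}
We drop the index $i$. Since
$$h^\delta=\delta^{-4/3}\big(\one_{(s,s+\delta)}-\one_{(s+\delta,s+2\delta)}\big)a,\qquad g^\delta=\delta^{-4/3}\int_s^{s+\delta}\one_{(r,r+\delta]}\,a\,dr,$$
we have $Gh^\delta-g^\delta=\delta^{-4/3}\int_s^{s+\delta}e_r\,dr$, where
$$e_r(t)=\begin{cases}0,&t\le r,\\ J_{r,t}a-a,&r<t\le r+\delta,\\ J_{r+\delta,t}(J_{r,r+\delta}a-a),&t>r+\delta.\end{cases}$$
As $a$ is smooth, $\|P_ta-a\|_\alpha\lesssim t$. Hence \eqref{Eq:JP} gives $\|J_{r,t}a-a\|_\sigma\lesssim(t-r)^{\nu-\sigma/2}$ for $\sigma\in\{0,\alpha\}$. Using also \eqref{Eq:J}, we see that $\|e_r(t)\|_\sigma$ is at most of order $\delta^\nu(t-r)^{-\sigma/2}$ in the second case, and $\delta^\nu(t-r-\delta)^{-\sigma/2}$ in the third. Since $\alpha<2/3$, it follows that $\|e_r\|_\cZ\lesssim\delta^\nu$ uniformly in $r$.
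\end{proof}

\subsection{The Jacobian determinant}

\begin{proof}[Proof of Theorems \ref{Th:Main} and \ref{Th:General}]
By Lemma \ref{Lem:Modes}, it suffices to prove Theorem \ref{Th:General}. For $\bh\in(L^1\cC^0)^n$, consider the map
$$F_\bh(\lambda)=\ell\big(v+N(v)\big),\qquad v=G(\lambda\cdot\bh),$$
which is analytic near $0\in\R^n$. Let $Q(\bh)$ be the coefficient of $\lambda_1^2\cdots\lambda_n^2$ in the Taylor series of $\det DF_\bh$. Each Taylor coefficient of $F_\bh$ is continuous in $\bh$, hence so is $Q$. We claim that, for $\bh^\delta=(h_1^\delta,\dots,h_n^\delta)$,
\begin{equation}\label{Eq:Claim}
\lim_{\delta\to0}Q(\bh^\delta)=\big(-\tfrac32\big)^n\det(w_1,\dots,w_n)\ne0.
\end{equation}
Granting this, fix $\delta$ with $Q(\bh^\delta)\ne0$. By Lemma \ref{Lem:Approx} there is $\bh\in\cH_*^n$ with $Q(\bh)\ne0$. By \eqref{Eq:Shift}, $X(\xi+\lambda\cdot\bh)=X(\xi)+F_\bh(\lambda)$ for small $\lambda$. Lemma \ref{Lem:Criterion} then gives the theorem.

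To prove \eqref{Eq:Claim}, let $F_d^\delta$ be the homogeneous part of degree $d$ of $F_{\bh^\delta}$. Fix $\lambda\in\R^n$, and write $v=G(\lambda\cdot\bh^\delta)$ and $g=\sum\lambda_ig_i^\delta$. By Lemma \ref{Lem:Pulse}, $v-g\to0$ in $\cZ$. Moreover
$$\|g\|_\cY\lesssim1,\qquad\|g\|_{L^p\cC^\alpha}\lesssim\delta^{1/p-1/3},\qquad|\ell(g)|\lesssim\delta^{2/3},$$
the last bound because the times $s_i$ are regular. So $v$ stays bounded in $\cY$ and tends to $0$ in $L^p\cC^\alpha$, while $\ell(v)\to0$ and $v^3-g^3\to0$ in $L^1\cC^0$. Since the pulses have disjoint supports, \eqref{Eq:Dual} gives
$$\ell\big(G(g^3)\big)=\sum_i\lambda_i^3\int_0^T\frac1\delta\,\chi\Big(\frac{s-s_i}\delta\Big)^3w(s,a_i^3)\,ds\longrightarrow\frac12\sum_i\lambda_i^3w_i.$$
By Lemma \ref{Lem:GB}, the two terms of \eqref{Eq:Taylor} that involve $B$ tend to $0$ in $\cZ$. We conclude that
$$F_1^\delta(\lambda)\to0,\qquad F_2^\delta(\lambda)\to0,\qquad F_3^\delta(\lambda)\to-\frac12\sum_i\lambda_i^3w_i.$$
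For each $d\ge4$, $F_d^\delta(\lambda)$ stays bounded, being the value at $(v,\dots,v)$ of a fixed bounded $d$-linear map on $\cY$. As $\lambda$ is arbitrary, these limits and bounds also hold for the coefficients of the polynomials $F_d^\delta$.

The homogeneous part of degree $2n$ of $\det DF_{\bh^\delta}$ is the finite sum
$$\sum_{\substack{d_1,\dots,d_n\ge1\\ d_1+\dots+d_n=3n}}\det\big(\partial_1F^\delta_{d_1},\dots,\partial_nF^\delta_{d_n}\big).$$
Unless all the $d_i$ equal $3$, one of them is at most $2$ and the corresponding term tends to $0$. In the remaining term, the $i$-th column tends to $-\frac32\lambda_i^2w_i$. This proves \eqref{Eq:Claim}.
\end{proof}

\begin{remark}
The proof also applies at a fixed time, with $\ell(y)=(\langle y(T),\psi_i\rangle)_{i\le n}$ for linearly independent $\psi_i\in C^\infty(\T^3)$. In that case $\ell(g)=0$ and $w(s,b)=(\langle J_{s,T}b,\psi_i\rangle)_{i\le n}$, and Lemma \ref{Lem:Span} follows by letting $s\uparrow T$.
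\end{remark}

\section{Proof of the bounds on the tangent flow}\label{Sec:Tech}

Proposition \ref{Prop:J} comes from a linear version of the fixed point argument that constructs $U$. Derivatives of the solution with respect to its initial condition are also used, for another purpose, in \cite{HM}.

\subsection{Standard estimates}
Let $\cT$ be the model space, $\Psi=\cI(\Xi)$, and let $\sX_1,\sX_2,\sX_3$ be the spatial monomials. For $0\le s<t\le T$, write $d_z=1\wedge\sqrt{z_0-s}$. The space $\cD^{\gamma',\theta}(s,t)$ of \cite[Def.~6.2]{Hairer} consists of the periodic maps $f:(s,t]\times\R^3\to\cT_{<\gamma'}$ such that
\begin{equation}\label{Eq:D}
|f(z)|_\zeta\le M\,d_z^{(\theta-\zeta)\wedge0},\qquad|f(z')-\Gamma_{z',z}f(z)|_\zeta\le M\,|z'-z|^{\gamma'-\zeta}(d_z\wedge d_{z'})^{\theta-\gamma'}
\end{equation}
for all homogeneities $\zeta<\gamma'$ and all $z,z'$ with $|z'-z|\le d_z\wedge d_{z'}$. The smallest such $M$ is denoted by $\tn f_{\gamma',\theta}$. We use four facts from \cite{Hairer}.

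\begin{enumerate}
\item[(a)] \emph{Product} \cite[Prop.~6.12]{Hairer}. On a regular pair of sectors of regularities $\mu_1,\mu_2$, the product is bounded from $\cD^{\gamma_1,\theta_1}\times\cD^{\gamma_2,\theta_2}$ to $\cD^{\gamma',\theta'}$, where
$$\gamma'=(\gamma_1+\mu_2)\wedge(\gamma_2+\mu_1),\qquad\theta'=(\theta_1+\mu_2)\wedge(\theta_2+\mu_1)\wedge(\theta_1+\theta_2).$$
This covers all products of at most three factors with values in the sector of $U$.

\item[(b)] \emph{Convolution} \cite[Prop.~6.16, Thm.~7.1, Lemma 7.3]{Hairer}. Let $\cP_s$ be the abstract convolution with the heat kernel, started at time $s$. Let $f\in\cD^{\gamma',\theta'}(s,t)$ take values in a sector of regularity $\mu$ on which $\cI$ is defined, with $\gamma'>0$, $-2<\theta'\le\mu$ and $\gamma',\theta'\notin\Z$. For $t-s\le1$ and $\theta'\le\theta<\theta'+2$,
$$\tn{\cP_sf}_{\gamma'+2,\theta}\lesssim(t-s)^{\frac{\theta'+2-\theta}2}\tn f_{\gamma',\theta'}.$$
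Moreover $\cP_sf-\cI f$ takes values in the polynomials, and $\cR\cP_sf$ is the convolution of the heat kernel with $\cR(\one_{\{z_0>s\}}f)$.

\item[(c)] \emph{Initial data.} For $\theta\in\{\eta,0\}$, the Taylor lift $\cE_sa$ of $(r,x)\mapsto P_{r-s}a(x)$ satisfies $\tn{\cE_sa}_{\gamma,\theta}\lesssim\|a\|_\theta$. As in \cite[Lemma 7.5]{Hairer}, this is Taylor's formula together with the bounds $\|\partial^lP_ra\|_0\lesssim r^{(\theta-|l|)/2}\|a\|_\theta$.

\item[(d)] \emph{Renormalised models} \cite[Section 9.2 and proof of Prop.~9.10]{Hairer}. For $\hat\Pi^\eps$ one has $\cR f(z)=(\hat\Pi^\eps_zf(z))(z)$. Set $Z=(\hat\Pi^\eps_z\Psi)(z)$. The map $\tau\mapsto(\hat\Pi^\eps_z\tau)(z)$ sends $\Psi^2$ to $Z^2-C_1^\eps$ and $\Psi^2\cI(\Psi^2)$ to $-C_2^\eps$. It vanishes on $\Psi\cI(\Psi^3)$, on $\sX_j\Psi^2$ and on symbols of positive homogeneity.
\end{enumerate}

The bounds (a) and (b) are stated in \cite{Hairer} for $s=0$, along with locally Lipschitz versions for two models that carry the same power of $t-s$. By translating the model, they hold uniformly over $s\in[0,T]$.

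\subsection{The linear fixed point}

\begin{proof}[Proof of Proposition \ref{Prop:J}]
Let $\theta\in\{\eta,0\}$ and $\|a\|_\theta\le1$.

\smallskip
\textit{Step 1: contraction.} Let $\cV$ be the sector spanned by $\one$, $\cI(\Psi^2)$ and the $\sX_j$. Its homogeneities are $0$, $1-2\kappa$ and $1$. We solve
\begin{equation}\label{Eq:V}
V=\cE_sa-3\cP_s(U^2V),
\end{equation}
truncated at level $\gamma$, among the $\cV$-valued elements of $\cD^{\gamma,\theta}(s,t)$, and denote by $v=\cR V$ the coefficient of $\one$ in $V$.

Moving the origin of the weights from $0$ to $s$ only weakens \eqref{Eq:D}. Hence $U$ is bounded, and $U_\eps\to U$, in $\cD^{\gamma,\eta}(s,t)$ uniformly in $s$ and $t$. The sector of $U$ has regularity $-1/2-\kappa>\eta$, so (a) gives
$$U^2\in\cD^{\gamma-\frac12-\kappa,\,2\eta},\qquad U^2V\in\cD^{\gamma-1-2\kappa,\,2\eta+\theta},$$
with values in sectors of regularity $-1-2\kappa$. We have $0<\gamma-1-2\kappa<1$ and $-2<2\eta+\theta<-1-2\kappa$. So (b) applies and yields, for $t-s\le1$,
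$$\tn{\cP_s(U^2V)}_{\gamma,\theta}\lesssim(t-s)^\nu\tn V_{\gamma,\theta}.$$
The only component of $U^2V$ of homogeneity below $\gamma-2$ is $v\Psi^2$, so the right-hand side of \eqref{Eq:V} is again $\cV$-valued.

Consequently there is $t_*>0$, independent of $s$ and $a$, such that \eqref{Eq:V} has a unique solution for $t-s\le t_*$. The same holds, for all small $\eps$, with $(\hat\Pi^\eps,U_\eps)$ in place of $(\Pi,U)$; we call that solution $V_\eps$. Both are linear in $a$. By (c) and the two-model bounds, uniformly in $s$, $t$ and $a$,
\begin{equation}\label{Eq:VBounds}
\tn{V-\cE_sa}_{\gamma,\theta}\lesssim(t-s)^\nu,\qquad\tn{V_\eps;V}_{\gamma,\theta}\to0,
\end{equation}
where $\tn{\cdot\,;\cdot}$ is the usual distance between distributions modelled on two different models. We define $J_{s,t}a=v(t,\cdot)$.

\smallskip
\textit{Step 2: identification for $\eps>0$.} We omit the index $\eps$ from $U$, $V$ and $v$. The fixed point equations give
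$$U=\Psi+\phi\one-\cI(\Psi^3)+\cdots,\qquad V=v\one-3v\,\cI(\Psi^2)+\sum_jv_j\sX_j,$$
for some functions $\phi$ and $v_j$, where the dots have homogeneity at least $1-2\kappa$. Up to terms of positive homogeneity,
$$U^2V=v\big(\Psi^2+2\phi\Psi+\phi^2\one\big)-3v\,\Psi^2\cI(\Psi^2)-2v\,\Psi\cI(\Psi^3)+\sum_jv_j\sX_j\Psi^2.$$
By (d), $u_\eps=Z+\phi$ and
$$3\cR(U^2V)=3\big(u_\eps^2-C_1^\eps+3C_2^\eps\big)v=(3u_\eps^2-C^\eps)v.$$
For fixed $\eps$ and $s>0$ this function is $O(d_z^\theta)$, hence integrable near time $s$. Applying $\cR$ to \eqref{Eq:V} therefore gives the mild form of \eqref{Eq:Tangent}, and $v(t,\cdot)=J^\eps_{s,t}a$.

\smallskip
\textit{Step 3: H\"older bounds.} Let $f\in\cD^{\gamma,\theta}(s,t)$ be $\cV$-valued, with norm $M$, and let $d=\sqrt{t-s}\le1$. By \eqref{Eq:D}, $\|\cR f(t)\|_0\le Md^\theta$. If $|x-x'|\le d$, the two bounds in \eqref{Eq:D} give
$$|\cR f(t,x)-\cR f(t,x')|\lesssim M\sum_{\zeta\in\{1-2\kappa,\,1,\,\gamma\}}|x-x'|^\zeta d^{\theta-\zeta}\lesssim M|x-x'|^\alpha d^{\theta-\alpha}.$$
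If $|x-x'|>d$, the final estimate follows from the supremum bound. Thus $\|\cR f(t)\|_\sigma\lesssim Md^{\theta-\sigma}$ for $\sigma\in\{0,\alpha\}$. Taking $f=V-\cE_sa$ and using \eqref{Eq:VBounds} proves \eqref{Eq:JP} for $t-s\le t_*$. The same computation applies to $\cR V_\eps-\cR V$, with $M$ replaced by $\tn{V_\eps;V}_{\gamma,\theta}+\|\hat\Gamma^\eps-\Gamma\|\,\tn V_{\gamma,\theta}$, and proves \eqref{Eq:JJ} for $t-s\le t_*$.

\smallskip
\textit{Step 4: long intervals.} If $t-s>t_*$, cut $[s,t]$ into at most $2T/t_*$ intervals with lengths in $[t_*/2,t_*]$. Then $J^\eps_{s,t}$ is a product of boundedly many operators, each of which is bounded and converges in norm from $\cC^\eta$ to $\cC^\alpha$, uniformly in the endpoints. The product has the same properties. We call its limit $J_{s,t}$, and \eqref{Eq:JP} and \eqref{Eq:JJ} follow because $t-s$ is bounded below.
\end{proof}

\end{document}
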